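# A short proof that locally maximal 1-planar graphs with few 3-cuts are hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabrici, Harant, Madaras, Mohr, Soták and Zamfirescu proved that a 3-connected locally maximal 1-planar graph is hamiltonian if it has at most three 3-cuts, and traceable if it has at most four. Their proof is an inductive reduction to the planar case, which Brinkmann and Zamfirescu had settled by decomposing the graph and gluing hamiltonian paths. We give a short proof of the whole theorem, including the planar case, from a single Tutte cycle. It needs no induction, decomposition or gluing.

## 1. Introduction

Graphs are finite and simple. A *cut* is a set of vertices whose deletion leaves a disconnected graph, and a *3-cut* is a cut of size three. A graph is *traceable* if it has a hamiltonian path.

A drawing is *1-planar* if each edge is crossed at most once. As usual, crossings are transversal and two crossing edges have four distinct ends. A crossing is *full* if these ends induce $K_4$. A 1-planar drawing is *locally maximal* if all its crossings are full. A graph with such a drawing is *locally maximal 1-planar*.

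**Theorem 1** (Fabrici et al. [4, Theorem 3]). *Let $G$ be a 3-connected locally maximal 1-planar graph. If $G$ has at most three 3-cuts, then $G$ is hamiltonian. If $G$ has at most four 3-cuts, then $G$ is traceable.*

### Previous work

Tutte [8] proved that 4-connected planar graphs are hamiltonian. Jackson and Yu [6] proved that plane triangulations with at most three 3-cuts are hamiltonian. Brinkmann and Zamfirescu [3] proved Theorem 1 for all planar graphs; see [7] for a survey. Hamiltonicity was proved for optimal 1-planar graphs by Hudák, Madaras and Suzuki [5], and for 4-connected triangulated 1-plane graphs by Biedl [1].

The only proof of Theorem 1 that I know has three layers.

1. A general lemma of Jackson and Yu [6] provides Tutte cycles in plane graphs.
2. From this, [3] derives the planar case. It first finds hamiltonian cycles with prescribed behaviour on triangles in essentially 4-connected graphs (Theorem 12 and Corollary 13 there). It then splits the graph along 3-cuts and glues paths, treating one, two, three and four cuts in turn (Lemmas 4, 5, 14 and 15, Theorem 16 and Corollary 17).
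3. Finally, [4] removes crossings one at a time, tracks the cuts at each step, and quotes the planar case.

### What is new

We keep the first layer and replace the other two by Sections 2–4. No result of [3] or [4] is assumed.

The main new observation is that the graph need not be split. After deleting at most one edge, some face meets *both* sides of a given 3-cut. This face has at least four vertices, so it also meets *at least one* side of every other 3-cut. When there are three cuts, the face and two more vertices therefore meet all six sides. The Jackson–Yu lemma gives a Tutte cycle through a whole face and two more vertices, and this cycle must be hamiltonian.

The two elementary lemmas behind this argument also handle all crossings at once. Section 5, which is not needed for Theorem 1, gives short proofs of the other two positive theorems of [4].

Several devices are borrowed. Planarizing a drawing with fewest crossings and then skipping the crossing vertices comes from [4]. Deleting an edge of a 3-cut and inserting a vertex in the resulting face comes from [3, Lemma 7], where it is used for graphs with at most two 3-cuts. The rotation argument in Lemma 3 is standard; compare [2].

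## 2. Tools

A *polyhedron* is a 3-connected plane graph. We use two textbook facts about polyhedra.

- Every face is bounded by a chordless cycle.
- Deleting a 3-cut $S$ leaves exactly two components, the *sides* of $S$, and each vertex of $S$ has a neighbour in each side. (A third component would give a $K_{3,3}$ minor.)

A cycle $C$ of a graph $H$ is a *Tutte cycle* if every component of $H-V(C)$ has at most three neighbours on $C$. Theorem 1 contains Tutte's theorem, and we do not reprove the existence of Tutte cycles. Our one external input is the following lemma, on which the earlier proof also rests.

**Jackson–Yu lemma** ([6, (3.2)], restated in [3, Lemma 11]). *Let $F$ be a facial cycle of a polyhedron $H$, let $e\in E(F)$, and let $r,z\in V(H)$. Then $H$ has a Tutte cycle $C$ through $e$, $r$ and $z$ such that every component of $H-V(C)$ that meets $F$ has at most two neighbours on $C$.*

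Jackson and Yu prove this for the larger class of circuit graphs. In a polyhedron, every component of $H-V(C)$ has at least three neighbours on $C$. Hence:

> **(JY)** In a polyhedron, for any facial cycle $F$ and any vertices $r,z$, some Tutte cycle contains $V(F)\cup\{r,z\}$.

**Lemma 2.** *Let $G$ be 3-connected. Let $H$ be a graph with $V(H)\supseteq V(G)$ in which each vertex outside $V(G)$ has at least four neighbours in $V(G)$. If $T$ is a cut of $H$ with $|T|\le3$, then $T$ is a 3-cut of $G$, or some edge of $G$ has its ends in different components of $H-T$.*

*Proof.* Every component of $H-T$ contains a vertex of $G$. If no edge of $G$ joins two of these components, then $T\cap V(G)$ is a cut of $G$. It has at least three vertices, so it equals $T$. ∎

**Lemma 3.** *Let $S$ be a 3-cut of a polyhedron, and let $u\in S$ have at most one neighbour in $S$. Then some facial cycle contains $u$, a vertex from each side of $S$, and a vertex of $S\setminus\{u\}$ not adjacent to $u$.*

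*Proof.* Going around $u$, we pass from neighbours in one side to neighbours in the other, and back. A neighbour in $S$ interrupts at most one of these two passages. So two consecutive neighbours $a,a'$ lie in different sides, and $aua'$ is part of a facial cycle $F$. The path $F-u$ joins $a$ to $a'$, so it contains a vertex of $S$. That vertex is not adjacent to $u$, because $F$ is chordless. ∎

## 3. The planar case

**Proposition 4.** *A polyhedron $P$ is hamiltonian if it has at most three 3-cuts, and traceable if it has at most four.*

*Proof.* We start with an observation.

> (†) A Tutte cycle $C$ of $P$ that has at least four vertices and meets both sides of every 3-cut is hamiltonian.

Indeed, a component $D$ of $P-V(C)$ would have at most three neighbours. These would separate $D$ from the rest of $C$, making $D$ a side of a 3-cut that $C$ misses.

If $P$ has no 3-cut, apply (JY) to any facial cycle and a vertex outside it, and use (†). Otherwise fix a 3-cut $S=\{u,v,w\}$, labelled so that $u$ and $v$ are nonadjacent unless $S$ induces a triangle.

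*Choosing a face.* Let $H=P-uv$ if $S$ induces a triangle, and let $H=P$ otherwise. In the first case $H$ has three internally disjoint $u$–$v$ paths: $uwv$, and one through each side of $S$. So $H$ is a polyhedron by Lemma 2, and $S$ has the same sides in $H$ as in $P$.

Apply Lemma 3 to $u$ in $H$. It gives a facial cycle $F$ of $H$ that has at least four vertices and meets both sides of $S$. If $uv$ was deleted, then $F$ contains both $u$ and $v$, since $w$ is adjacent to $u$.

*At most three 3-cuts.* No 3-cut of $P$ contains all of $V(F)$, so $F$ meets at least one side of each. There are at most two 3-cuts other than $S$. We can therefore choose $r,z$ so that $V(F)\cup\{r,z\}$ meets both sides of every 3-cut of $P$.

By (JY), some Tutte cycle $C$ of $H$ contains this set. The deleted edge, if any, has both ends on $C$, so $C$ is also a Tutte cycle of $P$. By (†), it is hamiltonian.

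*Four 3-cuts.* Form a plane graph $Q$ from $H$ by placing a new vertex $q$ in the face bounded by $F$ and joining it to all of $V(F)$. If $uv$ was deleted, then $uqv$ is a fourth internally disjoint $u$–$v$ path. So by Lemma 2, every cut of $Q$ of size at most three is a 3-cut of $P$.

The set $S$ is not a cut of $Q$, because $q$ joins its two sides. Thus $Q$ is a polyhedron with at most three 3-cuts, and it has a hamiltonian cycle by the previous case. Deleting $q$ leaves a hamiltonian path of $P$. ∎

## 4. Proof of Theorem 1

Take a locally maximal drawing of $G$ with fewest crossings. Let $P$ be its *planarization*, the plane graph obtained by turning every crossing into a vertex of degree four. Then:

> (∗) The ends of a crossed edge of $G$ do not lie on a common face of $P$.

Otherwise we could redraw the edge through that face, removing one crossing and creating none.

Suppose $xy$ and $x'y'$ cross at $c$. Consecutive neighbours of $c$ lie on a common face, so by (∗) the four edges of the cycle $xx'yy'x$ are uncrossed. In particular, $c,x',y'$ are common neighbours of $x$ and $y$ in $P$.

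Let $T$ be a cut of $P$ with $|T|\le3$. By Lemma 2, either $T$ is a 3-cut of $G$, or $T$ separates the ends of a crossed edge $xy$. In the second case $T=\{c,x',y'\}$, in the notation above. In both cases $|T|=3$, so $P$ is a polyhedron.

The second case is now impossible. The only neighbour of $x'$ in $\{c,x',y'\}$ is $c$, so Lemma 3 would put $x'$ and $y'$ on a common face, contrary to (∗).

Thus every 3-cut of $P$ is a 3-cut of $G$. Proposition 4 gives a hamiltonian cycle of $P$ if $G$ has at most three 3-cuts, and a hamiltonian path if $G$ has at most four. Crossing vertices are pairwise nonadjacent, and any two neighbours of a crossing vertex are adjacent in $G$. Skipping the crossing vertices therefore gives a hamiltonian cycle, respectively path, of $G$. ∎

## 5. The two companion theorems

**Theorem 5** ([4, Theorem 5]). *Every 3-connected locally maximal 1-planar graph $G$ has a 3-connected planar spanning subgraph.*

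*Proof.* We may assume $G\ne K_4$. Draw $G$ as in Section 4, so that the 4-cycle around each crossing is uncrossed. Let $xy$ cross $x'y'$, and put $K=\{x,y,x',y'\}$.

A component $D$ of $G-K$ has at least three neighbours in $K$. These include both ends of one of the crossing edges, say $x$ and $y$. Then $G-xy$ has three internally disjoint $x$–$y$ paths, through $x'$, $y'$ and $D$. By Lemma 2 it is 3-connected. Every other crossing keeps its uncrossed 4-cycle, so we can repeat until no crossing remains. ∎

A crossing is *almost full* if its four ends induce $K_4$ minus an edge. The proof of the second assertion below is omitted in [4] as similar to the first. We prove both together.

**Theorem 6** ([4, Theorem 4]). *Let $G$ be a 4-connected graph with a 1-planar drawing in which at most $t$ crossings are almost full and all others are full. If $t\le3$, then $G$ is hamiltonian. If $t\le4$, then $G$ is traceable.*

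*Proof.* Take such a drawing with fewest crossings, and let $P$ be its planarization. Again (∗) holds, so consecutive neighbours of a crossing vertex that are adjacent in $G$ are adjacent in $P$.

*The graph $P$ is 4-connected.* Suppose $T$ is a cut with $|T|\le3$. Let $B$ be a component of $P-T$, and let $B'$ be the union of the others. Both contain vertices of $G$. By Menger's theorem, $G$ has four internally disjoint paths from a vertex of $B$ to a vertex of $B'$.

Each path contains a vertex of $T$, or a $B$–$B'$ edge whose crossing vertex is in $T$. Two $B$–$B'$ edges cannot cross each other, since their ends would include two nonadjacent pairs. So the four paths give four distinct vertices of $T$, a contradiction.

*Finding a cycle.* At each almost full crossing $c$, name the neighbours $a,b,b',a'$ in cyclic order, with $aa'\notin E(G)$. Facial cycles are chordless, so $bcb'$ bounds a face. Insert into this face a vertex $d_c$ adjacent to $b,c,b'$. Call the resulting graph $Q$.

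Since $P$ is 4-connected, the only cuts of $Q$ of size at most three are the neighbourhoods of the vertices $d_c$. By Proposition 4, $Q$ has a hamiltonian cycle if $t\le3$, and a hamiltonian path if $t=4$. In the latter case, close the path through an auxiliary vertex $\omega$ adjacent to all vertices. From now on the cycle may also use edges of $G$.

*Removing the extra vertices.* Treat the almost full crossings $c$ one at a time. First skip $d_c$, whose neighbours are pairwise adjacent. Then skip $c$, unless its neighbours on the cycle are $a$ and $a'$.

In that exceptional case, skipping $d_c$ produced a cycle edge $pp'$ with $p,p'\in\{b,b',\omega\}$. Deleting the vertex $c$ and the edge $pp'$ leaves two paths from $\{a,a'\}$ to $\{p,p'\}$. Each of $a,a'$ is adjacent to both $p$ and $p'$, so these paths can be joined into a single cycle.

Finally, skip the full crossings and delete $\omega$ if it is present. ∎
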